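\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\cds}{\textsc{Capacitated Dominating Set}}
\newcommand{\scds}{\textsc{Sparse Capacitated Dominating Set}}
\newcommand{\minir}{\textsc{Smallest Inclusion-Maximal Irredundant Set}}
\newcommand{\maxir}{\textsc{Largest Irredundant Set}}
\newcommand{\setcover}{\textsc{Set Cover}}
\newcommand{\subexp}{2^{O(n\log\log n/\sqrt{\log n})}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Capacitated domination in deterministic subexponential time\\
and lower irredundance in $O(1.4143^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We return to the domination-type problems for which Cygan, Pilipczuk and Wojtaszczyk broke the $2^n$ barrier, and give:
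\begin{itemize}
\item an algorithm for \cds{} running in time $\subexp$, even with costs on vertices and edges,
\item an algorithm for \minir{} running in time $O(1.4143^n)$,
\item a reduction showing that a $2^{o(n)}$ algorithm for the second problem would give one for a class of \setcover{} instances that the recent subexponential algorithms do not reach.
\end{itemize}
Both algorithms are deterministic, use polynomial space and work on all graphs. The best published bounds we know of for the two problems are $O^*(1.8463^n)$ and $O^*(1.99914^n)$.
\end{abstract}

\section{Introduction}

\heading{Notation and definitions.}
Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices. Logarithms are binary, and $O^*$ hides polynomial factors. We assume that $n$ exceeds a suitable constant, as smaller instances can be solved by brute force. We write $N[v]$ for the set consisting of $v$ and its neighbours, and $N[W]=\bigcup_{v\in W}N[v]$. The vertices of $N[W]$ are \emph{dominated} by $W$.

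An instance of \cds{} is a graph with capacities $c:V\to\mathbb{N}$. A solution is a set $S\subseteq V$ with a function $f:V\setminus S\to S$ that maps every vertex to one of its neighbours and satisfies $|f^{-1}(v)|\le c(v)$ for $v\in S$. The goal is to minimise $|S|$. In the \emph{weighted} version we are also given integer costs $w(v)$ and $w(u,v)$ between $0$ and $2^{\sqrt n}$, and we minimise $\sum_{v\in S}w(v)+\sum_{u\notin S}w(u,f(u))$.

For $s\in S\subseteq V$, the \emph{private neighbours} of $s$ form the set $P(s)=\{u: N[u]\cap S=\{s\}\}$. The set $S$ will be clear from the context. It is \emph{irredundant} if $P(s)\ne\emptyset$ for all $s\in S$, and \emph{maximal} irredundant if in addition no proper superset is irredundant. The problems \minir{} and \maxir{} ask for the minimum size $ir(G)$ and the maximum size $IR(G)$ of a maximal irredundant set.

A \emph{CSP} consists of Boolean variables and constraints. Each constraint is a predicate on a set of variables, called its \emph{scope}. The \emph{size} of a CSP is the sum of the sizes of its scopes.

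\heading{Our results.}
In Section~\ref{sec:cds} we solve weighted \cds{} deterministically in time $\subexp$ and polynomial space (Theorem~\ref{thm:cds}). The main step produces a short list of sparse digraphs such that every feasible set $S$ has a cheapest function $f$ inside one of them. A $3$-CNF formula with $m$ clauses reduces to \textsc{Dominating Set} on $O(m)$ vertices. Hence a gain of more than the factor $\log\log n$ in our exponent would improve on $2^{O(m/\sqrt{\log m})}$, the best bound we know of for 3-SAT.

In Section~\ref{sec:ir} we compute $ir(G)$ deterministically in polynomial space and time $O(2^{(1/2+\eps)n})$, for every fixed $\eps>0$ (Theorem~\ref{thm:ir}). The hidden constants are enormous.

One would like a subexponential bound for $ir(G)$ as well, and we do not obtain one. Section~\ref{sec:barrier} identifies an obstacle. Such a bound would carry over to \setcover{} instances with sets of logarithmic size and almost quadratically many sets (Theorem~\ref{thm:barrier}).

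\heading{Motivation and previous work.}
Cygan, Pilipczuk and Wojtaszczyk~\cite{cpw} solved \cds{} in time $O(1.89^n)$, and computed $IR(G)$ in time $O(1.9657^n)$ and $ir(G)$ in time $O(1.999956^n)$. Liedloff, Todinca and Villanger~\cite{ltv} lowered the first bound to $O^*(1.8463^n)$. Binkele-Raible et al.~\cite{twolines} lowered the last one to $O^*(1.99914^n)$ and also improved the second.

The picture changed when OpenAI~\cite{openai} and Anthropic~\cite{anthropic} refuted the Exponential Time Hypothesis. Subexponential algorithms followed for \textsc{Dominating Set} and several of its variants~\cite{aftereth,cjz}. This takes care of \maxir{}. Indeed, by \cite[Lemma~3.1]{cpw}, $IR(G)$ is the size of a largest induced matching in a bipartite graph on $2n$ vertices, and Chen, Jiang and Zhu~\cite{cjz} handle induced matchings in time $\subexp$. The other two problems have no equally direct encoding. The function $f$ takes about $n\log n$ bits to write down, and so does a list that gives, for each vertex, the reason why it cannot be added to an irredundant set.

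The work closest to ours is that of Koana, Kumabe and Nederlof~\cite{kkn}. They solve \setcover{} on $n$ elements in subexponential time when the sets have size $o(\sqrt{\log n})$; see also~\cite{cmz}. We use their container lemma, their idea of applying it to canonical solutions, and their block encoding of sparse sets. Their exponent grows with the size of the sets, while a capacitated vertex may dominate arbitrarily many others. We avoid this dependence by sparsifying single arcs in place of whole stars.

Our algorithm for $ir(G)$ combines greedy fingerprints in the style of Kleitman and Winston~\cite{kw} with inclusion--exclusion~\cite{bhk}. It also needs a form of the result of~\cite{openai,anthropic} that allows scopes of linear size (Lemma~\ref{lem:wide}). The formulations available to us bound the scopes by $N^{9/10}$ for CSPs of size $O(N)$, so we include a proof. We claim no novelty for that lemma, and its proof may overlap with the original ones.

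\section{\cds}\label{sec:cds}

Replace each edge $uv$ by the arcs $(u,v)$ and $(v,u)$. The arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$, and stands for the choice $f(u)=v$. Call a set $M$ of arcs an \emph{assignment} if for every vertex $v$:
\begin{enumerate}
\item[(A1)] $v$ is the tail of at most one arc of $M$;
\item[(A2)] $v$ is not both a tail and a head in $M$;
\item[(A3)] $v$ is the head of at most $c(v)$ arcs of $M$.
\end{enumerate}
Assignments correspond bijectively to solutions $(S,f)$, where $S$ is the set of vertices that are not tails. Put $\kappa(u,v)=w(u,v)-w(u)$ and $\kappa(M)=\sum_{e\in M}\kappa(e)$. The solution corresponding to $M$ costs $\kappa(M)+\sum_{v\in V}w(v)$, so we look for an assignment that minimises $\kappa$.

\subsection{\scds}

In \scds{} we are additionally given a set $C$ of at most $30n\sqrt{\log n}$ arcs, and we look for a cheapest assignment contained in $C$. We use the following consequence of~\cite{openai,anthropic}.

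\begin{theorem}[{\cite[Theorem~2.2]{kkn}}]\label{thm:csp}
Consider a CSP with $N\ge2$ variables and size $O(N)$, whose scopes are nonempty and have at most $N^{9/10}$ variables each, and whose predicates can be evaluated in time $N^{O(1)}$. Its satisfiability can be decided deterministically in time $2^{O(N/\sqrt{\log N})}$ and space $N^{O(1)}$.
\end{theorem}

\begin{lemma}\label{lem:sparse}
\scds{} can be solved deterministically in time $\subexp$ and polynomial space.
\end{lemma}

\begin{proof}
Call a vertex \emph{big} if it is the head of more than $\sqrt n$ arcs of $C$. There are $O(\sqrt{n\log n})$ big vertices. Give a big vertex load $1$, and any other vertex load $1$ plus its in-degree in $C$. Let $z=\lceil n^{1/4}\rceil$. Partition $V$ into $V_1,\dots,V_z$ by repeatedly putting a vertex into the least loaded part. Each part then has load at most
\[
(n+|C|)/z+\sqrt n+1=O(n^{3/4}\sqrt{\log n}).
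\]
For $1\le p,q\le z$, let $C_{pq}$ be the set of arcs of $C$ from $V_p$ to vertices of $V_q$ that are not big. Let $C_{p0}$ be the set of arcs of $C$ from $V_p$ to big vertices. These sets partition $C$.

We try all values of the following statistics of the unknown assignment $M$:
\begin{itemize}
\item the numbers $r_{pq}=|M\cap C_{pq}|$, subject to $r_{pq}\le|C_{pq}|$ and $\sum_q r_{pq}\le|V_p|$;
\item for each $p$ and each big vertex $b$, the number $d_{pb}$ of arcs of $M$ from $V_p$ to $b$;
\item for each $p$, the total cost $k_p$ of the arcs of $M$ with tails in $V_p$.
\end{itemize}
As $|k_p|\le n2^{\sqrt n}$, there are $2^{O(n^{3/4}\log^2n)}$ choices. It suffices to decide which of them are realised by an assignment, and to minimise $\sum_pk_p$ over those.

Fix a choice. Encode $M\cap C_{pq}$ by its lexicographic rank among the $r_{pq}$-element subsets of $C_{pq}$. This takes a block of $\lceil\log\binom{|C_{pq}|}{r_{pq}}\rceil$ variables, and can be decoded in polynomial time. Since $\sum r_{pq}\le n$, the number of variables is at most
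\[
z(z+1)+\log\binom{|C|}{\sum r_{pq}}\le z(z+1)+n\log\bigl(30e\sqrt{\log n}\bigr)=O(n\log\log n).
\]
If there are fewer than $n$ variables, add unused ones.

There is one constraint for each $p$. It reads the blocks $(p,q)$ for $0\le q\le z$ and $(q,p)$ for $1\le q\le z$, and rejects ranks that are out of range. It thus knows all chosen arcs that leave $V_p$, and all chosen arcs that enter a vertex of $V_p$ which is not big. For a big vertex $b\in V_p$ it takes the in-degree to be $\sum_q d_{qb}$. It checks (A1)--(A3) for all vertices of $V_p$, and it checks that $k_p$ and all numbers $d_{pb}$ are correct. The constraints can be satisfied together exactly when some assignment in $C$ has the chosen statistics.

Each variable lies in at most two scopes. The blocks $(p,q)$ contain at most $z+1+|V_p|\log n^2$ variables in total. The blocks $(q,p)$ contain at most $\sum_q|C_{qp}|$ variables, which is at most the load of $V_p$. So each scope has $O(n^{3/4}\log^2n)\le n^{9/10}$ variables. Constraints with empty scope are evaluated directly, and Theorem~\ref{thm:csp} applies with $n\le N=O(n\log\log n)$. An optimal assignment is recovered by fixing the variables one at a time.
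\end{proof}

\subsection{From sparse instances to \cds}

For a set family $\mathcal S$, let $\mathcal S_{\le\ell}$ denote the family of its members of size at most $\ell$.

\begin{lemma}[{\cite[Lemma~3.1]{kkn}}]\label{lem:container}
Let $\mathcal S\subseteq2^{\mathcal U}$ be closed under taking subsets. Let $\ell$ be a positive integer and let $d\ge1$ satisfy $|\mathcal S_{\le\ell}|<d^\ell$. Suppose that membership in $\mathcal S_{\le\ell}$ can be tested in time $\tau$ and space $\sigma$. Then in time $\tau d^{2\ell}|\mathcal U|^{O(1)}$ and space $\sigma+|\mathcal U|^{O(1)}$ one can list fewer than $d^\ell$ subsets of $\mathcal U$, each of size less than $2\ell d$, such that every member of $\mathcal S$ is contained in one of them.
\end{lemma}

The \emph{profile} of a set of arcs is the pair consisting of its out-degree vector and its in-degree vector. Conditions (A1)--(A3) depend only on the profile, and so does the set $S$.

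Number the arcs $e_0,\dots,e_{m-1}$ and put $\kappa'(e_i)=2^m\kappa(e_i)+2^i$. Distinct sets of arcs have distinct values of $\kappa'$, and $\kappa(M)<\kappa(M')$ implies $\kappa'(M)<\kappa'(M')$. Call an assignment \emph{canonical} if it minimises $\kappa'$ among all sets of arcs with its profile. Every assignment can be replaced by a canonical one with the same set $S$ and no greater cost.

\begin{lemma}\label{lem:canonical}
The family $\mathcal S$ of canonical assignments is closed under taking subsets, and membership in it can be tested in polynomial time. For $1\le\ell\le n$ we have $|\mathcal S_{\le\ell}|<(15n^2/\ell^2)^\ell$.
\end{lemma}

\begin{proof}
Let $M$ be canonical and $M_1\subseteq M$. Clearly $M_1$ is an assignment. Suppose that $M_2$ has the same profile as $M_1$ and $\kappa'(M_2)<\kappa'(M_1)$. The sets $M_1$ and $M_2$ have the same tails, so by (A1) the set $M_2$ is disjoint from $M\setminus M_1$. Then $(M\setminus M_1)\cup M_2$ has the profile of $M$ and a smaller value of $\kappa'$, a contradiction.

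Minimising $\kappa'$ over a given profile is a minimum-cost flow problem between two copies of $V$. The capacities are $1$ and the costs have polynomially many bits. This gives the membership test.

A canonical assignment is determined by its profile. If it has at most $\ell$ arcs, there are at most $(en/\ell)^\ell$ choices for the set of tails, and at most $\binom{n+\ell}{\ell}\le(2en/\ell)^\ell$ choices for the in-degree vector. Finally, $2e^2<15$.
\end{proof}

\begin{theorem}\label{thm:cds}
Weighted \cds{} can be solved deterministically in time $\subexp$ and polynomial space.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:container} to the family of canonical assignments, with $\ell=\lceil n/\sqrt{\log n}\rceil$ and $d=15n^2/\ell^2\le15\log n$. Its hypotheses hold by Lemma~\ref{lem:canonical}. The listing takes time $O^*(d^{2\ell})=\subexp$ and polynomial space. Each listed set has fewer than $2\ell d=30n^2/\ell\le30n\sqrt{\log n}$ arcs, and one of them contains an optimal assignment. Run the algorithm of Lemma~\ref{lem:sparse} on each set as it is listed, and keep the best answer.
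\end{proof}

\section{\minir}\label{sec:ir}

For $S\subseteq V$ let $U=V\setminus N[S]$ be the set of undominated vertices. Say that a vertex $v$ \emph{kills} $s\in S$ if $P(s)\subseteq N[v]$. The following criterion is standard.

\begin{lemma}\label{lem:maximal}
An irredundant set $S$ is maximal if and only if every vertex of $N[U]$ kills some member of $S$.
\end{lemma}

\begin{proof}
Subsets of irredundant sets are irredundant, so it suffices to consider adding one vertex $v\notin S$. In $S\cup\{v\}$, the vertex $v$ has a private neighbour exactly when $v\in N[U]$. A vertex $s\in S$ keeps a private neighbour exactly when $v$ does not kill it. Finally, $N[U]$ is disjoint from $S$.
\end{proof}

We will guess a small part of $S$ and use it to split the remaining vertices into two classes. The first class contains the rest of $S$. The second contains all vertices for which the criterion is expensive to check. We then pay exponential time only for the smaller class. First we prepare the counting subroutine.

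\subsection{Counting with wide constraints}

\begin{lemma}\label{lem:wide}
For every $\eps>0$ there is $\delta>0$ with the following property. Consider a CSP of size at most $N$, whose scopes have at most $\delta N$ variables each and whose predicates can be evaluated in time $N^{O(1)}$. Its satisfying assignments can be counted deterministically in time $O^*(2^{\eps N})$ and polynomial space.
\end{lemma}

The proof moves data across a hypercube by means of a linear system with local equations. It rests on a fact familiar from work on balancing sets of vectors~\cite{abco}: the inner product of two sign vectors determines the product of all their entries.

Let $H=\mathbb F_2^d$, with unit vectors $e_1,\dots,e_d$. Fix $w\in H$, let $W$ be its support, and put
\[
h=|W|,\qquad \mu=\binom{h}{\lfloor h/2\rfloor},\qquad \Omega=\{\pm1\}^W.
\]
Let $B$ be an integer Vandermonde matrix with rows indexed by $\Omega$ and with $\mu$ columns, so that any $\mu$ of its rows are independent. Let $\Sigma$ be the diagonal matrix with entries $(-1)^{\lfloor h/2\rfloor}\prod_{i\in W}a_i$ for $a\in\Omega$. Given an \emph{input} $y:H\to\Q^\mu$, consider the following square system in the unknowns $z:H\to\Q^\Omega$ and $\lambda:H\to\Q^\mu$:
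\begin{align}
\sum_{i\in W}a_i\,z_a(v+e_i)-(h\bmod2)\,z_a(v)+(B\lambda(v))_a&=0 &&(v\in H,\ a\in\Omega),\label{eq:one}\\
B^{T}z(v)&=y(v) &&(v\in H).\label{eq:two}
\end{align}
We call $B^T\Sigma z(v)$ the \emph{output} at $v$.

\begin{lemma}\label{lem:shift}
The system has a unique solution, and its output at $v$ is $y(v+w)$.
\end{lemma}

\begin{proof}
The system commutes with translations of $H$, so it splits over the characters $\chi_x(v)=\prod_i x_i^{v_i}$, where $x\in\{\pm1\}^d$. Write $\hat z,\hat\lambda,\hat y$ for the coefficients of $\chi_x$. Equation~\eqref{eq:one} becomes
\[
\Bigl(\sum_{i\in W}a_ix_i-(h\bmod 2)\Bigr)\hat z_a+(B\hat\lambda)_a=0 .
\]
The bracket vanishes exactly when $a_ix_i=-1$ for precisely $\lfloor h/2\rfloor$ indices $i\in W$. This happens on a set $\Omega_x$ of exactly $\mu$ vectors $a$. The equations for $a\in\Omega_x$ force $\hat\lambda=0$. The other equations then say that $\hat z$ is supported on $\Omega_x$, and \eqref{eq:two} determines $\hat z$ uniquely. On $\Omega_x$ the matrix $\Sigma$ acts as the scalar $\prod_{i\in W}x_i=\chi_x(w)$. Hence $B^T\Sigma\hat z=\chi_x(w)\hat y$, which is the coefficient of $\chi_x$ in $v\mapsto y(v+w)$.
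\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
Let $j$ be a large constant, and put $r=j^2$, $d=j^3$, $K=2^d$ and $\delta=1/K$. We may assume that $N$ is large. We may also assume that every variable lies in some scope, as any other variable just doubles the count.

\emph{Normal form.} Create a node for each constraint and a node for each occurrence of a variable. Join each occurrence by a \emph{wire} to its constraint, and join consecutive occurrences of the same variable by wires. Each wire carries a bit. A constraint node checks its predicate, and an occurrence node checks that its wires carry equal bits. We have to count the bit patterns that pass all checks.

There are at most $2N$ wires, and all degrees are at most $N/K$. So the nodes can be split greedily into $K$ groups, each of total degree at most $5N/K$. Introduce $K$ further nodes, called \emph{relays}. Replace each wire by two wires leading from its two ends to a common relay, which checks that they agree. For each pair of groups, equal or not, spread the wires between them as evenly as possible over the relays. Then any group and any relay share at most $5N/K^2+2K$ wires. Add dummy wires, forced to carry $0$, until every group and every relay share exactly $m$ wires, where $K!$ divides $m$ and $K^2m\le6N$.

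Index both the groups and the relays by $H=\mathbb F_2^d$, and the wires by $\mathcal W=H\times H\times\{1,\dots,m\}$. The number we want is
\[
\sum_{I\subseteq\mathcal W}f(I)g(I),\qquad\text{where } f=\prod_{u\in H}f_u\text{ and } g=\prod_{v\in H}g_v .
\]
Here $f_u$ and $g_v$ are $0/1$-valued and computable in polynomial time, $f_u$ depends only on the wires $(u,*,*)$, and $g_v$ depends only on the wires $(*,v,*)$.

\emph{A linear system.} For each $w\in H$ take $m/\mu$ copies of \eqref{eq:one}--\eqref{eq:two}. Identify their inputs at $u$ with the $m$ wires $(u,u+w,*)$, and their outputs at $u+w$ with the same wires. Together the copies form a system $Q\xi=Xy$ with input $y\in\Q^{\mathcal W}$ and output $Y\xi$. By Lemma~\ref{lem:shift}, $Q$ is invertible and $YQ^{-1}X$ is the identity matrix.

Give every row and column a \emph{location} in $H$. The equations indexed by $v$, and the unknowns $z_a(v)$ and $\lambda(v)$, are located at $v$. The column $(u,v,i)$ of $X$ is located at $u$, and the row $(u,v,i)$ of $Y$ is located at $v$. Every nonzero entry of $Q$, $X$ or $Y$ joins a row and a column with the same location, except for the entries $a_i$ in~\eqref{eq:one}, which join locations differing by $e_i$. These entries lie in the columns of the unknowns $z_a(v)$, which we call \emph{mobile}. Since $2^h/\mu\le\sqrt{2h+2}\le2\sqrt d$, the number $D$ of mobile columns satisfies
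\[
D\le2\sqrt d\,K^2m\le12\sqrt d\,N .
\]

\emph{Determinants.} Fix, for all $u,v\in H$, the number of wires $(u,v,*)$ that carry $1$. There are polynomially many choices, and we treat them one at a time. Let $\mathcal I$ be the family of subsets of $\mathcal W$ with the chosen numbers. For $I,J\in\mathcal I$, let $X_I$ consist of the columns of $X$ in $I$, and let $Y_J$ consist of the rows of $Y$ in $J$, both in lexicographic order. By the Schur complement formula, the matrix
\[
M_{I,J}=\begin{pmatrix}Q&X_I\\Y_J&0\end{pmatrix}
\]
has determinant $(-1)^{|I|}\det Q$ if $I=J$, and $0$ otherwise. It therefore suffices to compute
\begin{equation}\label{eq:sum}
\sum_{I,J\in\mathcal I}f(I)\,g(J)\det M_{I,J}.
\end{equation}
Note that the location of the $k$-th row or column of $M_{I,J}$ does not depend on $I$ and $J$.

Write a mobile column of $M_{I,J}$ located at $v$ as a sum of $d+1$ parts. Part $0$ holds its entries in rows located at $v$, and part $i\ge1$ holds its entries in rows located at $v+e_i$. By multilinearity, $\det M_{I,J}$ is a sum over all ways to select one part of each mobile column. Split $\{1,\dots,d\}$ into sets $\Gamma_1,\dots,\Gamma_r$ of size $j$. The \emph{type} of a selection is $(c_1,\dots,c_r)$, where $c_\rho$ is the number of columns whose selected part has index in $\Gamma_\rho$. There are polynomially many types, and we compute the contribution of each to~\eqref{eq:sum} separately.

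\emph{Splitting the cube.} Fix a type, and choose $\rho$ with $c_\rho\le D/r$. Enumerate the $c_\rho$ columns that select a part in $\Gamma_\rho$, together with these parts. The number of possibilities is
\[
\binom{D}{c_\rho}j^{c_\rho}\le(erj)^{D/r}=(ed)^{D/r}.
\]
For each possibility, replace these columns by their selected parts. In every other mobile column, delete the parts in $\Gamma_\rho$, and multiply the parts in $\Gamma_\pi$ by an indeterminate $t_\pi$ for each $\pi\ne\rho$. Call the resulting matrix $M'_{I,J}$. The contribution we need is the coefficient of $\prod_{\pi\ne\rho}t_\pi^{c_\pi}$ in
\begin{equation}\label{eq:sumtwo}
\sum_{I,J\in\mathcal I}f(I)\,g(J)\det M'_{I,J}.
\end{equation}

Split $H$ into $2^j$ subcubes according to the coordinates in $\Gamma_\rho$. Assign each row to the subcube of its location. Do the same for the columns, except that an enumerated column located at $v$ with selected part $i$ goes to the subcube of $v+e_i$. Every nonzero entry of $M'_{I,J}$ now joins a row and a column of the same subcube. So $M'_{I,J}$ becomes block diagonal after permutations of rows and columns that do not depend on $I$ and $J$.

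If some block is not square, then \eqref{eq:sumtwo} is zero. Otherwise $\det M'_{I,J}$ is a fixed sign times the product of the determinants of the blocks. The block of a subcube depends only on the wires of $I$ at the groups in that subcube and on the wires of $J$ at the relays in that subcube. The functions $f$ and $g$, and the conditions $I,J\in\mathcal I$, factor in the same way. Hence \eqref{eq:sumtwo} is, up to the sign, a product of $2^j$ sums, each with at most $2^{2K^2m/2^j}\le2^{12N/2^j}$ terms. We evaluate these sums term by term.

All polynomials involved have a constant number of indeterminates, degree $O(N)$ and coefficients of polynomial length. So each term takes polynomial time, and the whole computation takes polynomial space. The total time is
\[
O^*\Bigl((ed)^{D/r}\,2^{12N/2^j}\Bigr)=O^*\Bigl(2^{(12\log(ej^3)/\sqrt j\,+\,12/2^j)N}\Bigr),
\]
which is $O^*(2^{\eps N})$ when $j$ is large enough.
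\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{lem:greedy}
Let $(X_u)_{u\in T}$ be subsets of $V$, and let $r,w$ be positive integers. There is a set $T'\subseteq T$ with $|T'|\le rn/w$ such that for every $u\in T\setminus T'$, at most $w$ vertices of $X_u$ lie in fewer than $r$ of the sets indexed by $T'$.
\end{lemma}

\begin{proof}
Start with $T'=\emptyset$, and add a violating index as long as one exists. Each step increases $\sum_{v\in V}\min(r,|\{u\in T':v\in X_u\}|)$ by more than $w$, and this sum never exceeds $rn$.
\end{proof}

Fix $\eps\in(0,1)$. Choose a constant $w$ such that $V$ has at most $2^{\eps n}$ subsets of size at most $2n/w$. For such a subset $F$ define
\[
L=\{u:|N[u]\cap F|\le1\},\qquad L_s=N[s]\cap L,
\]
\[
A=\{a\in V\setminus F:|L_a|\le w\},\qquad R=V\setminus(A\cup F).
\]
By Lemma~\ref{lem:greedy}, applied with $r=2$ to the closed neighbourhoods of the members of $S$, every set $S$ satisfies
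\begin{equation}\label{eq:between}
F\subseteq S\subseteq F\cup A
\end{equation}
for some such $F$. In that case $U\subseteq L$, and $P(s)\subseteq L_s$ for all $s\in S$. The sets $L_s$ for $s\in F$ are pairwise disjoint.

We try every $F$ and every $k$, and decide whether some maximal irredundant set of size $k$ satisfies~\eqref{eq:between}. If $|A|\le n/2$, we simply test all candidates. From now on assume that $|A|>n/2$, so that $|R|<n/2$.

\heading{Three scales.}
Let $t=\lceil1/\eps\rceil$. We use constants $1=\delta_0>\delta_1>\dots>\delta_t>0$ that depend only on $\eps$. The constant $\delta_{i+1}$ is chosen in terms of $\delta_i$ in the proof of Lemma~\ref{lem:nz}. By disjointness, there is $i<t$ such that the sets $L_s$ with $s\in F$ and $\delta_{i+1}n<|L_s|\le\delta_in$ have total size at most $\eps n$. Fix such an $i$ and call these vertices $s$ \emph{medium}. Call $s\in F$ \emph{large} if $|L_s|>\delta_in$, and \emph{small} if $|L_s|\le\delta_{i+1}n$. There are fewer than $1/\delta_i$ large vertices.

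\heading{Samples.}
Let $(X_u)_{u\in V}$ be subsets of $V$ and let $w'$ be a constant. A \emph{sample} is a set $T'\subseteq V$ of size at most $n/w'$. A set $T\subseteq V$ \emph{fits} the sample if $T'\subseteq T$ and
\[
\Bigl|X_u\setminus\bigcup_{u'\in T'}X_{u'}\Bigr|\le w'\qquad\text{for all }u\in T.
\]
By Lemma~\ref{lem:greedy} with $r=1$, every $T$ fits some sample. Given the sample, a circuit with $O(w'n)$ gates can test whether $T$ fits and, if it does, compute $\bigcup_{u\in T}X_u$. Indeed, each admissible $u$ adds at most $w'$ vertices to a fixed set. Here and below, sets are represented by indicator vectors and gates have fan-in two.

We use one sample for $T=U$, with $X_u=N[u]$. The union is then $N[U]$. For each large $s$ we use one sample for $T=P(s)$, with $X_u=V\setminus N[u]$. The union is then the set of vertices that do not kill $s$. Choose $w'$, depending on $\eps$ and $\delta_i$, so that there are at most $2^{\eps n}$ ways to choose all these samples. We try each of them.

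\heading{Inclusion--exclusion.}
Fix the samples. Let $\mathcal G$ be the family of sets $S$ that satisfy~\eqref{eq:between} and the following conditions:
\begin{enumerate}
\item[(G1)] $S$ is irredundant and $|S|=k$;
\item[(G2)] the set $U$, and the set $P(s)$ for each large $s$, fit their samples;
\item[(G3)] every vertex of $A\cap N[U]$ kills some member of $S$.
\end{enumerate}
Call $v\in R$ \emph{bad} for $S$ if $v\in N[U]$ and $v$ kills no member of $S$. Since $F$ is disjoint from $N[U]$, Lemma~\ref{lem:maximal} shows that $S\in\mathcal G$ is maximal exactly when it has no bad vertex. For $Z\subseteq R$, let $n_Z$ be the number of sets $S\in\mathcal G$ for which all vertices of $Z$ are bad. The number of maximal irredundant sets in $\mathcal G$ is then
\begin{equation}\label{eq:ie}
\sum_{Z\subseteq R}(-1)^{|Z|}\,n_Z .
\end{equation}

\begin{lemma}\label{lem:nz}
For a suitable choice of $\delta_{i+1}$, each $n_Z$ can be computed in time $O^*(2^{2\eps n})$ and polynomial space.
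\end{lemma}

\begin{proof}
We first build a circuit of linear size that tests membership in $\mathcal G$. Its inputs are the bits $x_a=[a\in S]$ for $a\in A$. For $s\in F$, let $x_s$ be the constant $1$.

For each $u\in L$, compute the bits $[u\in U]$ and $\pi_u=[\,|N[u]\cap S|=1\,]$. This takes $O(wn)$ gates, because $\sum_{a\in A}|L_a|\le wn$. For $s\in S$ we have $P(s)=\{u\in L_s:\pi_u=1\}$. So irredundance can be tested with $O(wn)$ gates, and a tree of adders tests $|S|=k$ with $O(n)$ gates. Condition (G2) is tested by the sample circuits.

For (G3), let $\mathcal Y$ be the family of nonempty subsets of the sets $L_a$ with $a\in A$, so that $|\mathcal Y|\le2^wn$. For each $s\in A\cup F$ and each $p\le w$, compute the bit $[\sum_{u\in L_s}\pi_u=p]$. This takes $O(w^2n)$ gates in total. Next consider the pairs $(s,Y)$ with $s\in A\cup F$, $Y\in\mathcal Y$ and $Y\subseteq L_s$. At most $2^wn$ of them have $s\in A$, and by disjointness at most $|\mathcal Y|$ of them have $s\in F$. For each pair, $O(w)$ gates decide whether $s\in S$ and $P(s)=Y$. Taking disjunctions, we obtain for each $Y\in\mathcal Y$ a bit $g_Y$ telling whether $P(s)=Y$ for some $s\in S$.

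When $S$ is irredundant, a vertex $a\in A$ kills a member of $S$ exactly when $g_Y=1$ for some nonempty $Y\subseteq L_a$. Also, $a\in N[U]$ exactly when $L_a$ meets $U$. So (G3) is tested with $O(w2^wn)$ further gates.

It remains to express that all vertices of $Z$ are bad. Using the sample circuits, we test that $Z\subseteq N[U]$ and that no vertex of $Z$ kills a large vertex. Now turn the whole circuit into a CSP, with one variable and one constraint for each gate, and require all tests to succeed. The inputs determine all other variables. For each $s\in A\cup F$ that is not large, add the constraint
\begin{equation}\label{eq:nokill}
x_s=1\ \Longrightarrow\ \{u\in L_s:\pi_u=1\}\not\subseteq N[v]\ \text{ for every }v\in Z .
\end{equation}
Its scope consists of the bits $\pi_u$ for $u\in L_s$, together with $x_s$ if $s\in A$. Its predicate can be evaluated in polynomial time. The resulting CSP has exactly $n_Z$ satisfying assignments.

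Enumerate the values of the at most $\eps n$ bits $\pi_u$ that belong to medium vertices. For each choice, check the constraints~\eqref{eq:nokill} of the medium vertices directly, and discard the choice if one fails. Otherwise replace these constraints by unary ones that fix the enumerated bits.

Each remaining CSP has size at most $C_in$, where $C_i\ge1$ depends on $\eps$ and $\delta_i$ but not on $\delta_{i+1}$. Its scopes have at most $\max(3,w+1,\delta_{i+1}n)$ variables. Let $\delta$ be the constant given by Lemma~\ref{lem:wide} for $\eps/C_i$, and set $\delta_{i+1}=\min(\delta,\delta_i/2)$. That lemma, with $N=C_in$, counts the satisfying assignments in time $O^*(2^{\eps n})$. Adding up the at most $2^{\eps n}$ counts gives $n_Z$.
\end{proof}

\begin{theorem}\label{thm:ir}
For every fixed $\eps>0$, \minir{} can be solved deterministically in time $O(2^{(1/2+\eps)n})$ and polynomial space. In particular, it can be solved in time $O(1.4143^n)$.
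\end{theorem}

\begin{proof}
Every maximal irredundant set satisfies~\eqref{eq:between} for some $F$. If $|A|\le n/2$ for this $F$, the set is found directly. Otherwise it belongs to $\mathcal G$ for some $k$ and some choice of samples, and then \eqref{eq:ie} is positive. Conversely, a positive value of~\eqref{eq:ie} proves that a maximal irredundant set of size $k$ exists. So the least $k$ for which the algorithm succeeds is $ir(G)$.

There are at most $2^{\eps n}$ sets $F$, at most $2^{\eps n}$ choices of samples, and at most $2^{n/2}$ terms in~\eqref{eq:ie}. By Lemma~\ref{lem:nz} the total time is $O^*(2^{(1/2+4\eps)n})$, and the space is polynomial. Since $\eps$ was arbitrary and $\sqrt2<1.4143$, the theorem follows.
\end{proof}

\subsection{A reduction from \setcover}\label{sec:barrier}

Call a \setcover{} instance with $n$ elements \emph{logarithmic} if it asks for a cover by at most $t\le n/\log n$ sets, and each set meets at most $n/\log n$ others. Such an instance may have $\Theta(n^2/\log^3n)$ sets of size $\Theta(\log n)$. This is outside the range of~\cite{kkn}, and we know of no subexponential algorithm for it.

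\begin{theorem}\label{thm:barrier}
If $ir(G)$ can be computed in time $2^{o(|V|)}$, then logarithmic instances of \setcover{} can be solved in time $2^{o(n)}$.
\end{theorem}

\begin{proof}
Discard empty sets. Colour the remaining sets greedily with at most $n/\log n+1$ colours, so that sets of the same colour are disjoint. Try all $2^{O(n/\log n)}$ multisets of $t$ colours. Each gives families $\mathcal P_1,\dots,\mathcal P_t$, and each family consists of at most $n$ pairwise disjoint sets. We must decide whether the elements can be covered by choosing one set from each family. Put $\lambda=\lceil\log n\rceil$, and give the sets within each family distinct codes in $\{0,1\}^\lambda$.

\emph{The graph.} There is one vertex for each element. For each $j\le t$ there are vertices $s_j,m_j,u_j$. For each $j\le t$ and $b\le\lambda$ there are vertices $y_{jb},q_{jb},a_{jb}^0,a_{jb}^1,p_{jb}^0,p_{jb}^1$. This makes $O(n)$ vertices. The edges are as follows.
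\begin{itemize}
\item The vertex $y_{jb}$ is adjacent to $q_{jb}$, the vertices $q_{jb},a_{jb}^0,a_{jb}^1$ form a triangle, and $a_{jb}^\beta$ is adjacent to $p_{jb}^\beta$.
\item The set $K_j$, consisting of $u_j$ and all vertices $p_{jb}^\beta$, is a clique.
\item The vertex $s_j$ is adjacent to all vertices $a_{jb}^\beta$ and $p_{jb}^\beta$.
\item The vertex $m_j$ is adjacent to $s_j$, $a_{j1}^0$ and $a_{j1}^1$.
\item An element of the set in $\mathcal P_j$ with code $(\beta_1,\dots,\beta_\lambda)$ is adjacent to $p_{j1}^{\beta_1},\dots,p_{j\lambda}^{\beta_\lambda}$.
\end{itemize}
We claim that a cover exists if and only if $ir(G)\le t(\lambda+1)$. This proves the theorem.

\emph{From a cover to an irredundant set.} If the set chosen from $\mathcal P_j$ has code $(\beta_b)_b$, put $s_j$ and all vertices $a_{jb}^{1-\beta_b}$ into $S$. Then $|S|=t(\lambda+1)$, and
\[
P(a_{jb}^{1-\beta_b})=\{q_{jb}\},\qquad P(s_j)=\{p_{jb}^{\beta_b}:b\le\lambda\}.
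\]
The set $N[U]$ consists of the vertices $y_{jb}$ and $q_{jb}$, the cliques $K_j$, and the elements. Both $y_{jb}$ and $q_{jb}$ kill $a_{jb}^{1-\beta_b}$. Every vertex of $K_j$ kills $s_j$, and so does every element of the set chosen from $\mathcal P_j$. By Lemma~\ref{lem:maximal}, $S$ is maximal irredundant.

\emph{From an irredundant set to a cover.} Let $S$ be maximal irredundant with $|S|\le t(\lambda+1)$. By Lemma~\ref{lem:maximal}, every vertex is dominated or kills a member of $S$.

Apply this to $y_{jb}$. The vertices $y_{jb}$ and $q_{jb}$ are not both in $S$, since $N[y_{jb}]\subseteq N[q_{jb}]$. If one of them is in $S$, call it $o_{jb}$; it has the private neighbour $y_{jb}$. Otherwise $y_{jb}$ kills a vertex $o_{jb}\in\{a_{jb}^0,a_{jb}^1\}$, and $P(o_{jb})=\{q_{jb}\}$.

Apply the same to $u_j$, noting that $N[u_j]=K_j$. We get a vertex $x_j\in S$ with $x_j\in K_j$ or $P(x_j)\subseteq K_j$. Neither condition holds for any vertex $o_{j'b}$. The vertices $x_j$ are distinct, because the cliques $K_j$ are disjoint and there are no edges between them. By the bound on $|S|$, the vertices $o_{jb}$ and $x_j$ make up all of $S$. If $x_j\in K_j$, then it is the only member of $S$ in $K_j$, so $u_j\in P(x_j)$. Thus in both cases $x_j$ has a private neighbour in $K_j$.

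Every member of $S$ therefore has a private neighbour outside $N[m_j]$. So $m_j$ kills no member of $S$, and it must be dominated. Also $m_j\notin S$, since it is none of the vertices $o_{j'b}$ and has no neighbour in any clique $K_{j'}$.

Suppose that $s_j\notin S$. Then $m_j$ is dominated by $a_{j1}^0$ or $a_{j1}^1$. If one of these two vertices belongs to $S$, then either it is $o_{j1}$ and its only private neighbour is $q_{j1}$, or it is $x_j$ and all its private neighbours lie in $K_j$. So $m_j$ is not a private neighbour of it, and hence both vertices belong to $S$. One of them is then $o_{j1}$, yet $q_{j1}$ is dominated twice, a contradiction. Thus $s_j\in S$, which forces $x_j=s_j$.

It follows that $S$ contains no element, no vertex of any $K_j$, and at most one of $a_{jb}^0,a_{jb}^1$ for each $j$ and $b$. So for each $j$ we can fix a word $(\beta_b)_b$ with $p_{jb}^{\beta_b}\in P(s_j)$ for all $b$. Choose from $\mathcal P_j$ the set with this code, or any set if there is none. Every element $v$ is undominated, so it kills a member of $S$. This member is not a vertex $o_{jb}$, because $v$ is adjacent to neither $y_{jb}$ nor $q_{jb}$. So $v$ kills some $s_j$. Then $v$ is adjacent to $p_{jb}^{\beta_b}$ for all $b$, which means that it lies in the set chosen from $\mathcal P_j$.
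\end{proof}

\end{document}
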